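\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=1.15in,right=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of the heat semigroup characterization of BV functions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alonso Ruiz and Baudoin showed that the total variation of a function on a compact Riemannian manifold is a short time limit of its mean oscillation under the heat semigroup. This paper gives a short proof of their theorem that uses no heat kernel expansion, Gaussian kernel bound or blow-up. One gradient estimate is proved with the maximum principle, and the upper and lower bounds each follow from it in a few lines.
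\end{abstract}

\tableofcontents

\section{Introduction}

Let $P_t=e^{t\Delta}$ be the heat semigroup of a compact, connected, smooth Riemannian manifold $\M$ without boundary, and let $\mu$ be the volume measure. We give an elementary proof of the following theorem of P.~Alonso Ruiz and F.~Baudoin~\cite[Theorem 1.1]{ARB}, in which $\|Df\|(\M)$ stands for the total variation of $f$.

\begin{theorem}\label{main}
For every $f\in L^1(\M,\mu)$, the following limit exists in $[0,+\infty]$ and
\begin{equation}\label{main:lim}
\lim_{t\to0^+}\frac1{\sqrt t}\int_\M P_t(|f-f(x)|)(x)\,d\mu(x)=\frac2{\sqrt\pi}\,\|Df\|(\M).
\end{equation}
In particular, $f\in BV(\M)$ if and only if the corresponding $\limsup$ is finite.
\end{theorem}

In $\R^n$ the result is due to M.~Miranda, Jr., D.~Pallara, F.~Paronetto and M.~Preunkert~\cite{MPPPa}. The proofs on manifolds that we know of compare the heat kernel with the Euclidean one at small scales, either through its asymptotic expansion or through a blow-up; see Section~\ref{S:earlier}.

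\medskip

The proof given here needs no such comparison. Write the heat flow of a set $E$ as $P_t\one_E=\Phi(w_t)$, where $\Phi$ is the standard normal distribution function. For a Euclidean half-space, $|\nabla w_t|=1/\sqrt{2t}$. For any $E\subset\M$, the maximum principle gives $|\nabla w_t|\le 1/\sqrt{2t}+O(1)$. Inserted in the definition of the perimeter, this one estimate yields both inequalities in~\eqref{main:lim} for $f=\one_E$, and the coarea formula passes from sets to functions. The lower bound applies to every Borel set, so membership in $BV(\M)$ does not have to be established separately.

\medskip

The ingredients come from the literature on isoperimetry and on property testing. The gradient estimate is due to D.~Bakry and M.~Ledoux~\cite{BL96}, and a maximum principle proof of it appears, for Ricci flows, in work of R.~Bamler~\cite[Section 4]{Bam20}. The upper bound is Ledoux's argument~\cite{Led94a,Led94b}, with the sharp constant as in N.~De Ponti and A.~Mondino~\cite{DPM}. The closest earlier work is J.~Neeman's analysis~\cite{Nee14} of the surface area test of~\cite{KNOW}. He pairs Ledoux's bound with a converse derived from~\cite{BL96}, which produces a set of controlled surface area near a given set with $C^1$ boundary. Our inequality~\eqref{E:Neeman} and the computation of its constant are those of his Lemmas~2.4 and~2.5. The contribution of the present paper is to observe that these ingredients prove Theorem~\ref{main} in full, with one integration by parts taking the place of Neeman's selection of a level set. All of these estimates are proved below. Apart from textbook facts, the only result quoted in the proof is the coarea formula.

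\medskip

Section~\ref{S:Prelims} lists those textbook facts. Section~\ref{S:BV} recalls the coarea formula and describes the earlier proofs. The whole proof of Theorem~\ref{main} is in Section~\ref{S:proof}. Section~\ref{S:noncompact} records what the same argument gives without compactness.

\section{Notations and preliminaries}\label{S:Prelims}

The geometric facts below can be found in~\cite{BGL,Gri09}. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Riemannian inner product and norm.

\begin{itemize}[leftmargin=1em]
\item \textbf{Integration by parts:} If $h\in C^1(\M)$ and $X$ is a smooth vector field, then $\int_\M h\Div X\,d\mu=-\int_\M\langle\nabla h,X\rangle\,d\mu$. The Laplace-Beltrami operator is $\Delta=\Div\nabla$.

\item \textbf{Bochner's inequality:} By compactness we may fix $K\ge0$ with $\Ric\ge-K$. Bochner's formula then gives, for every smooth $w$,
\begin{equation}\label{E:Bochner}
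\Delta|\nabla w|^2\ge2\langle\nabla w,\nabla\Delta w\rangle-2K|\nabla w|^2.
\end{equation}

\item \textbf{Heat semigroup:} The operator $P_t$ has a smooth, symmetric, strictly positive kernel $p_t(x,y)$, and $P_t1=1$. For $f\in L^1(\M,\mu)$, the function $P_tf$ is a smooth solution of the heat equation on $(0,\infty)\times\M$ and tends to $f$ in $L^1$ as $t\to0^+$. We denote the integral in~\eqref{main:lim} by
\[
H_t(f):=\int_\M\int_\M|f(x)-f(y)|\,p_t(x,y)\,d\mu(y)\,d\mu(x).
\]

\item \textbf{Normal distribution:} Put $\varphi(r)=(2\pi)^{-1/2}e^{-r^2/2}$ and $\Phi(r)=\int_{-\infty}^r\varphi(s)\,ds$. Then $\varphi'(r)=-r\varphi(r)$ and $\Phi(-|r|)=\min\{\Phi(r),1-\Phi(r)\}$. An integration by parts gives
\begin{equation}\label{E:constant}
\int_\R\Phi(-|r|)\,dr=2\int_0^\infty r\varphi(r)\,dr=2\varphi(0)=\sqrt{2/\pi}.
\end{equation}
\end{itemize}

\section{Bounded variation functions on Riemannian manifolds}\label{S:BV}

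\subsection{Total variation and the coarea formula}

For $f\in L^1(\M,\mu)$ one sets
\begin{equation}\label{E:TV}
\|Df\|(\M):=\sup\Big\{\int_\M f\Div X\,d\mu\colon X\text{ a smooth vector field},\ |X|\le1\Big\},
\end{equation}
and $BV(\M)$ consists of the functions for which this is finite. The perimeter of a Borel set $E$ is $\Per(E):=\|D\one_E\|(\M)$. The coarea formula of Fleming and Rishel~\cite{FR60} states that for every $f\in L^1(\M,\mu)$,
\begin{equation}\label{E:coarea}
\|Df\|(\M)=\int_\R\Per(\{f>\lambda\})\,d\lambda\qquad\text{in }[0,+\infty].
\end{equation}
A version that covers compact manifolds is~\cite[Proposition 4.2]{Mir03}. The variation is defined there by Lipschitz approximation, and it agrees with~\eqref{E:TV} by~\cite[Proposition 1.4]{MPPPb}.

\subsection{Earlier proofs of the heat semigroup characterization}\label{S:earlier}

In~\cite{ARB}, the description of $BV(\M)$ by a finite $\limsup$ is taken from the Dirichlet space theory of~\cite{ABCRST}. To identify the limit, the authors first replace $p_t$ by a Gaussian function of the distance, using the short time expansion of $p_t$ and two-sided kernel bounds. They then treat smooth functions in polar coordinates. They reach $BV(\M)$ through a mollification and two changes of variables built from the exponential map and parallel transport. Their second proof, by stochastic calculus, covers $f\in W^{1,2}(\M)$.

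Brena, Pasqualetto and Pinamonti~\cite{BPP} extended the theorem to $\mathrm{RCD}(K,N)$ spaces with $N<\infty$. Like~\cite{MPPPa} and the present paper, they reduce to sets by~\eqref{E:coarea}. They then blow up the space and the set, which requires the structure theory of sets of finite perimeter, Gaussian kernel bounds and the stability of heat flows. The related $\Gamma$-convergence theorem of Laux and Lelmi~\cite{LL} uses both a blow-up and the expansion of $p_t$. There are also analogues of~\eqref{main:lim} for radial kernels~\cite{KM19} and for geodesic difference quotients~\cite{BBN}, from which one still has to pass to the heat kernel.

\section{Maximum principle approach}\label{S:proof}

Throughout this section, $L(t):=\frac1{\sqrt{2t}}+\sqrt K$, and a subscript $t$ denotes evaluation at time $t$.

\subsection{Gradient estimate}

We need the Bakry-Ledoux inequality only in the following form.

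\begin{lemma}\label{L:gradient}
Let $u\colon(0,\infty)\times\M\to(0,1)$ be a smooth solution of $\partial_tu=\Delta u$, and let $w=\Phi^{-1}(u)$. Then $|\nabla w_t|\le L(t)$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $q=|\nabla w|^2$. Since $\Phi''(r)=-r\Phi'(r)$, the heat equation for $u=\Phi(w)$ reads $(\partial_t-\Delta)w=-wq$. By~\eqref{E:Bochner},
\[
(\partial_t-\Delta)q\le-2\langle\nabla w,\nabla(wq)\rangle+2Kq=-2q(q-K)-2w\langle\nabla w,\nabla q\rangle.
\]
Fix $0<\varepsilon<T$ and consider a point where $F=(t-\varepsilon)(q-K)$ attains its maximum over $[\varepsilon,T]\times\M$. If the maximum is positive, then at this point $t>\varepsilon$, $q>K$, $\nabla q=0$, $\partial_tF\ge0$ and $\Delta F\le0$. Hence
\[
0\le(\partial_t-\Delta)F\le(q-K)\big(1-2(t-\varepsilon)q\big),
\]
so that $F\le(t-\varepsilon)q\le\frac12$ there. In all cases, therefore, $F\le\frac12$ on $[\varepsilon,T]\times\M$. Taking $t=T$ and letting $\varepsilon\to0$ gives $q_T\le\frac1{2T}+K\le L(T)^2$.
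\end{proof}

\subsection{Case of indicator functions}\label{S:sets}

Let $E\subset\M$ be a Borel set. If $E$ or its complement is null, then $H_t(\one_E)=\Per(E)=0$ and the two propositions below are trivial. Otherwise $u_t:=P_t\one_E$ takes values in $(0,1)$, so Lemma~\ref{L:gradient} applies to $w_t:=\Phi^{-1}(u_t)$. The quantity $P_t(|\one_E-\one_E(x)|)(x)$ equals $1-u_t(x)$ for $x\in E$ and $u_t(x)$ for $x\notin E$. Together with $\int_\M u_t\,d\mu=\mu(E)$, this gives
\begin{equation}\label{E:H_sets}
H_t(\one_E)=\int_\M|u_t-\one_E|\,d\mu=2\int_E(1-u_t)\,d\mu.
\end{equation}
The last expression leads to the upper bound.

\begin{proposition}\label{P:upper}
For every Borel set $E\subset\M$ and every $t>0$,
\[
\frac{H_t(\one_E)}{\sqrt t}\le\frac2{\sqrt\pi}\Big(1+\sqrt{Kt/2}\Big)\Per(E).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:gradient}, $|\nabla u_t|=\varphi(w_t)|\nabla w_t|\le\varphi(0)L(t)$. Thus~\eqref{E:H_sets} and the definition~\eqref{E:TV} give
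\[
\frac d{dt}H_t(\one_E)=2\int_E\Div(-\nabla u_t)\,d\mu\le\sqrt{2/\pi}\,L(t)\Per(E).
\]
Now integrate, using $H_s(\one_E)\to0$ as $s\to0^+$ and $\int_0^tL(s)\,ds=\sqrt{2t}\,\big(1+\sqrt{Kt/2}\big)$.
\end{proof}

For the lower bound we approximate a multiple of $\one_E$ by functions whose gradients are controlled pointwise by $|u_t-\one_E|$.

\begin{proposition}\label{P:lower}
For every Borel set $E\subset\M$, of finite perimeter or not,
\[
\liminf_{t\to0^+}\frac{H_t(\one_E)}{\sqrt t}\ge\frac2{\sqrt\pi}\Per(E).
\]
\end{proposition}

\begin{proof}
Let $\Psi(r)=\int_{-\infty}^r\Phi(-|s|)\,ds$ and $h_t=\Psi(w_t)\in C^1(\M)$. By Lemma~\ref{L:gradient},
\begin{equation}\label{E:Neeman}
|\nabla h_t|=\min\{u_t,1-u_t\}\,|\nabla w_t|\le L(t)\,|u_t-\one_E|.
\end{equation}
For a smooth vector field $X$ with $|X|\le1$, integration by parts and~\eqref{E:H_sets} therefore yield
\[
\int_\M h_t\Div X\,d\mu\le L(t)\,H_t(\one_E).
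\]
By~\eqref{E:constant}, the function $\Psi\circ\Phi^{-1}$ extends continuously to $[0,1]$, with value $0$ at $0$ and $\sqrt{2/\pi}$ at $1$. As $t\to0^+$ we have $u_t\to\one_E$ in measure, so $h_t=\Psi\circ\Phi^{-1}(u_t)$ tends to $\sqrt{2/\pi}\,\one_E$ boundedly and in measure. Since also $\sqrt t\,L(t)\to1/\sqrt2$, we obtain
\[
\sqrt{\frac2\pi}\int_E\Div X\,d\mu\le\frac1{\sqrt2}\,\liminf_{t\to0^+}\frac{H_t(\one_E)}{\sqrt t}.
\]
It remains to take the supremum over $X$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a real-valued Borel representative of $f$ and put $E_\lambda=\{f>\lambda\}$. Since $|f(x)-f(y)|=\int_\R|\one_{E_\lambda}(x)-\one_{E_\lambda}(y)|\,d\lambda$, Tonelli's theorem gives
\[
H_t(f)=\int_\R H_t(\one_{E_\lambda})\,d\lambda.
\]
By Proposition~\ref{P:upper} and~\eqref{E:coarea}, for every $t>0$,
\[
\frac{H_t(f)}{\sqrt t}\le\frac2{\sqrt\pi}\Big(1+\sqrt{Kt/2}\Big)\|Df\|(\M).
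\]
By Fatou's lemma along an arbitrary sequence $t_k\to0^+$, Proposition~\ref{P:lower} and~\eqref{E:coarea},
\[
\liminf_{t\to0^+}\frac{H_t(f)}{\sqrt t}\ge\frac2{\sqrt\pi}\int_\R\Per(E_\lambda)\,d\lambda=\frac2{\sqrt\pi}\,\|Df\|(\M).
\]
Both inequalities hold in $[0,+\infty]$, and together they prove~\eqref{main:lim}.
\end{proof}

\section{Non-compact manifolds}\label{S:noncompact}

The dimension and the injectivity radius played no role above, and the case of sets carries over to the following setting. Let $\M$ be complete and connected, with measure $d\mu=e^{-V}d\mathrm{vol}$ for a smooth function $V$. Define $\Div$, $\Delta$, $P_t$ and $\Per$ with respect to $\mu$, using compactly supported vector fields in~\eqref{E:TV}.

\begin{theorem}
Assume that $\Ric+\nabla^2V\ge-K$ for some $K>0$. For every Borel set $E$ with $\mu(E)<\infty$,
\[
\lim_{t\to0^+}\frac{H_t(\one_E)}{\sqrt t}=\frac2{\sqrt\pi}\Per(E)\qquad\text{in }[0,+\infty].
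\]
\end{theorem}

\begin{proof}
We follow Section~\ref{S:sets}. The curvature bound implies $P_t1=1$, see~\cite[Section 3.2]{BGL}, so~\eqref{E:H_sets} still holds. In place of Lemma~\ref{L:gradient} we quote the Bakry-Ledoux inequality, see~\cite[Proposition 8.6.1]{BGL} and~\cite[Proposition 3.1]{DPM}: for $g\in L^2(\M,\mu)$ with $0\le g\le1$,
\[
|\nabla P_tg|^2\le\frac K{1-e^{-2Kt}}\,\varphi\big(\Phi^{-1}(P_tg)\big)^2.
\]
Since $\frac K{1-e^{-2Kt}}=K+\frac K{e^{2Kt}-1}\le K+\frac1{2t}$, we again have $|\nabla w_t|\le L(t)$.

The proof of Proposition~\ref{P:lower} is unchanged, with $X$ compactly supported. For Proposition~\ref{P:upper}, the spectral theorem shows that $t\mapsto u_t$ is $C^1$ from $(0,\infty)$ to $L^2(\M,\mu)$, with derivative $\Delta u_t$. This justifies differentiating~\eqref{E:H_sets}. Completeness provides $\chi_k\in C_c^\infty(\M)$ with $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and $\sup|\nabla\chi_k|\to0$. Because $\mu(E)<\infty$,
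\[
-\int_E\Delta u_t\,d\mu=\lim_{k\to\infty}\int_E\Div(-\chi_k\nabla u_t)\,d\mu\le\varphi(0)L(t)\Per(E),
\]
and we integrate in time as before.
\end{proof}

\end{document}
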